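\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large $p^m$-vanishing conjugacy classes of symmetric groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call a conjugacy class of $S_n$ $p^m$-vanishing if all irreducible characters of degree divisible by the prime power $p^m$ are zero on it. Morotti classified these classes for $p^m=2$ and $p^m=3$. For every prime $p$ and every class of $S_n$ we determine, up to an absolute constant factor, the least $m$ for which the class is $p^m$-vanishing. The answer is an explicit function of the cycle type. We also determine, for every $r\geq2$, the order of magnitude of the largest $r$-core of a partition whose character is non-zero on a given class.
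\end{abstract}

\section{Introduction}

Let $p$ be a prime. Navarro asked on which elements of $S_n$ all irreducible characters of degree divisible by $p$ vanish (see \cite{Mo2}). We study this question with $p$ replaced by an arbitrary power of $p$.

For $\lambda,\mu\vdash n$ let $\chi^\lambda_\mu$ be the value of the irreducible character $\chi^\lambda$ on permutations of cycle type $\mu$. Put $\supp(\mu)=\{\lambda\vdash n:\chi^\lambda_\mu\neq0\}$, and let $v_p$ be the $p$-adic valuation.

\begin{defi}[$p^m$-vanishing partition]
For $\mu\vdash n$ let
\[h_p(\mu)=\max\{v_p(\chi^\lambda(1)):\lambda\in\supp(\mu)\}.\]
We call $\mu$ \emph{$p^m$-vanishing} if $h_p(\mu)<m$.
\end{defi}

For $t\geq0$ write $n=d_tp^t+e_t$ with $0\leq e_t<p^t$. The next definition is equivalent to the one in \cite{Mo2}.

\begin{defi}[$p$-adic type]
A partition of $n$ is of \emph{$p$-adic type} if, for every $t\geq1$, its parts divisible by $p^t$ have sum $d_tp^t$.
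\end{defi}

Extending a result of Malle, Navarro and Olsson \cite{MNO}, Morotti \cite{Mo1} showed that such partitions are $p$-vanishing. For the two smallest primes she obtained the following converse (Theorem 1.6 of \cite{Mo2}).

\begin{theor}[Morotti]\label{tM}
Let $(p,t)=(2,3)$ or $(3,2)$. Then $\mu\vdash n$ is $p$-vanishing exactly when it is the union of a partition of $d_tp^t$ of $p$-adic type and a $p$-vanishing partition of $e_t$.
\end{theor}

She conjectured that for $p\geq5$ all $p$-vanishing partitions are of $p$-adic type. Both the theorem and the conjecture concern the zeros of the function $h_p$. We determine the order of magnitude of this function on all partitions.

\begin{defi}[Distance from $p$-adic type]
For $r\geq2$ let $\mu^{[r]}=(k_1\geq k_2\geq\ldots)$ consist of the parts of $\mu$ not divisible by $r$. Define
\[N_r(\mu)=\sum_i\min(k_i,ir)\qquad\text{and}\qquad D_p(\mu)=\sum_{t\geq1}\left\lfloor\frac{N_{p^t}(\mu)}{p^t}\right\rfloor .\]
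\end{defi}

We have $N_r(\mu)<r$ if and only if $|\mu^{[r]}|<r$. Hence $D_p(\mu)=0$ if and only if $\mu$ is of $p$-adic type. Two other examples are $D_p((n))=\lfloor\log_pn\rfloor-v_p(n)$ and $D_p((1^n))=v_p(n!)$.

\begin{theor}\label{tmain}
There is an absolute constant $c>0$ such that, for every prime $p$ and every partition $\mu$,
\[c\,D_p(\mu)-1\leq h_p(\mu)\leq18\,D_p(\mu).\]
\end{theor}

The theorem and its proof give the following extension of Theorem \ref{tM} to all primes and prime powers.

\begin{cor}\label{cmain}
There are absolute constants $C$ and $t_0$ such that the following hold for all primes $p$, all $m\geq1$ and all $\mu\vdash n$.
\begin{enumerate}
\item[(i)] If $D_p(\mu)<m/18$, then $\mu$ is $p^m$-vanishing. If $\mu$ is $p^m$-vanishing, then $D_p(\mu)\leq Cm$. In that case the parts of $\mu$ divisible by $p^t$ have sum $d_tp^t$ for all but at most $Cm$ values of $t$.
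\item[(ii)] The conclusion of Theorem \ref{tM} holds for $p$ with $t=t_0$.
\end{enumerate}
\end{cor}

We do not compute $c$, $C$ or $t_0$, so we do not recover the particular values of $t$ in Theorem \ref{tM}. The term $-1$ in Theorem \ref{tmain} is necessary for $p=2$ and $p=3$, as $(1,1)$ and $(2,1)$ show. For $p\geq5$, its removal (with a smaller $c$) is equivalent to Morotti's conjecture, which is not proved here.

The main ingredient of Theorem \ref{tmain} holds for any modulus. Let $\lambda_{(r)}$ be the $r$-core of $\lambda$, and put
\[\kappa_r(\mu)=\max\{|\lambda_{(r)}|:\lambda\in\supp(\mu)\}.\]

\begin{theor}\label{tcore}
There is an absolute constant $C_1$ such that, for every $r\geq2$ and every partition $\mu$,
\[\kappa_r(\mu)\leq9N_r(\mu)\qquad\text{and}\qquad N_r(\mu)\leq C_1(\kappa_r(\mu)+r).\]
\end{theor}

Stanley's vanishing criterion (Lemma 7.4 of \cite{St}, see also \cite{PS}) says that $\kappa_r(\mu)\leq|\mu^{[r]}|$. Theorem \ref{tcore} shows how far that bound is from the truth. Giannelli, Law and McDowell \cite{GLM} solved the corresponding problem for rows of the character table, by recovering $|\lambda_{(r)}|$ and $v_p(\chi^\lambda(1))$ from the zeros of $\chi^\lambda$. There one may choose classes on which the Murnaghan--Nakayama formula has no cancellation, whereas here the class is prescribed. Moreover, the partitions we need are far from typical. For fixed $r$, the $r$-core of a Plancherel random partition of $n$ has size of order $\sqrt n$ by \cite{Ro}, while $N_r((1^n))=n$.

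\section{Definitions and basic lemmas}

From now on $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next. Parts are counted with multiplicity, and a \emph{subpartition} is obtained by deleting parts. We write $x_+=\max(x,0)$. For the abacus see Section 2.7 of \cite{JK}, and for symmetric functions see Chapter I of \cite{Mac}.

The \emph{beads} of $\lambda$ are the integers $\lambda_i-i$, $i\geq1$. Let $o_y(\lambda)$ be 1 if $y$ is a bead and 0 otherwise. A \emph{particle} is a bead $y\geq0$, and a \emph{hole} is an integer $y<0$ which is not a bead. There are equally many of each. Their number is the \emph{rank} of $\lambda$, and it is at most $\sqrt{|\lambda|}$. The sum of $|y+\frac12|$ over all particles and holes is $|\lambda|$.

A \emph{move} takes one bead to an empty position. Adding a $k$-hook is a move from some $y-k$ to $y$. A \emph{step} inserts or deletes one bead and then translates the resulting set so that it is again the set of beads of a partition.

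\begin{defi}
For $\phi:\Z\to\R$ put
\[\phi(\lambda)=\sum_{y\ \mathrm{particle}}\phi(y)-\sum_{y\ \mathrm{hole}}\phi(y),\qquad \phi[\mu]=\max_{\lambda\in\supp(\mu)}\phi(\lambda).\]
We write $c_S$ for the indicator function of $S\subseteq\Z$.
\end{defi}

A move from $x$ to $y$ increases $\phi(\lambda)$ by $\phi(y)-\phi(x)$. An \emph{$r$-runner} is a residue class modulo $r$, and $\lambda_{(r)}$ is obtained by sliding all beads as far down their runners as possible. So $\phi(\lambda)=\phi(\lambda_{(r)})$ if $\phi$ has period $r$. In particular, if $S$ is a union of $r$-runners, then $|c_S(\lambda)|$ is at most the rank of $\lambda_{(r)}$. With $c_a=c_{a+r\Z}(\lambda)$, this rank is $\sum_a(c_a)_+$, and
\begin{equation}\label{esize}
|\lambda_{(r)}|=\sum_{a=0}^{r-1}\left(r\binom{c_a}2+\left(a+\frac12\right)c_a\right).
\end{equation}
Each summand is at least $r\binom{|c_a|}2$, so
\begin{equation}\label{echarge}
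|c_a|\leq1+\sqrt{2|\lambda_{(r)}|/r}.
\end{equation}

\begin{lemma}\label{llip}
A move or a step changes $\sqrt{|\lambda_{(r)}|/r}$ by at most 2. A move changes the rank of $\lambda_{(r)}$ by at most 1.
\end{lemma}

\begin{proof}
A move either fixes all $c_a$, or raises one of them by 1 and lowers another by 1. This gives the second claim. Each of the affected summands in \eqref{esize} grows by at most $r(|c_a|+1)\leq\sqrt{2r|\lambda_{(r)}|}+2r$. Hence the new core has size at most $(\sqrt{|\lambda_{(r)}|}+2\sqrt r)^2$. The same bound holds for a step: before the translation only one $c_a$ has changed, and the right side of \eqref{esize} then exceeds the size of the new core by $\frac12$. Since moves and steps are reversible, the lemma follows.
\end{proof}

The number of hook lengths of $\lambda$ divisible by $r$ is $(|\lambda|-|\lambda_{(r)}|)/r$. So the hook formula gives
\begin{equation}\label{edeg}
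v_p(\chi^\lambda(1))=\sum_{t\geq1}b_t(\lambda),\qquad\text{where }b_t(\lambda)=\left\lfloor|\lambda_{(p^t)}|/p^t\right\rfloor .
\end{equation}
If $(\lambda^0,\ldots,\lambda^{q-1})$ is the $q$-quotient of $\lambda$, then counting hooks also gives
\begin{equation}\label{equot}
|\lambda_{(qr)}|=|\lambda_{(q)}|+q\sum_a|\lambda^a_{(r)}|.
\end{equation}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb C$, with the Schur functions $s_\lambda$ as an orthonormal basis. Denote the power sums by $P_k$, so that $P_\mu=\sum_\lambda\chi^\lambda_\mu s_\lambda$. The adjoint of multiplication by $P_k$ is $P_k^*=k\,\partial/\partial P_k$.

For $x\neq y$ let $E_{y,x}$ act on $s_\lambda$ by moving a bead from $x$ to $y$, with sign $(-1)^j$ if it passes $j$ beads. The result is 0 if the move is impossible. Let $E_{y,y}s_\lambda=o_y(\lambda)s_\lambda$. These are the matrix units acting on the infinite wedge space (see \cite{KR}). They have the usual commutators, $E_{y,x}^*=E_{x,y}$, and the Murnaghan--Nakayama formula says that multiplication by $P_k$ is $\sum_yE_{y,y-k}$.

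\begin{lemma}\label{ldel}
Let $\mu'$ be obtained from $\mu$ by deleting $j$ parts.
\begin{enumerate}
\item[(i)] Every member of $\supp(\mu)$ arises from a member of $\supp(\mu')$ by adding $j$ hooks. Conversely, to every member of $\supp(\mu')$ one can add $j$ hooks to obtain a member of $\supp(\mu)$.
\item[(ii)] If the deleted parts are divisible by $r$, then the same $r$-cores occur in $\supp(\mu)$ and in $\supp(\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mu=\mu'\cup(k)$. Then $P_\mu=P_kP_{\mu'}$, and $P_k^*P_\mu$ is a non-zero multiple of $P_{\mu'}$. This proves (i). If $r\mid k$, multiplication by $P_k$ commutes with the projection onto the span of the $s_\lambda$ with a given $r$-core. As it is injective, (ii) follows.
\end{proof}

Since $k_i-ir$ is decreasing in $i$, we have
\begin{equation}\label{emin}
N_r(\mu)=\min_{j\geq0}\left(r\binom{j+1}2+\sum_{i>j}k_i\right).
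\end{equation}
Note also that deleting parts does not increase $N_r$.

\begin{lemma}\label{lupper}
We have $\kappa_r(\mu)\leq9N_r(\mu)$ and $h_p(\mu)\leq18D_p(\mu)$.
\end{lemma}

\begin{proof}
Let $j$ attain the minimum in \eqref{emin}, and let $s=\sum_{i>j}k_i$. By Lemmas \ref{llip} and \ref{ldel} and the Cauchy--Schwarz inequality,
\[\kappa_r(\mu)\leq(\sqrt s+2j\sqrt r)^2\leq9(s+rj^2/2)\leq9N_r(\mu).\]
If $N_r(\mu)<r$, then $\kappa_r(\mu)\leq|\mu^{[r]}|<r$. So $\lfloor\kappa_r(\mu)/r\rfloor\leq18\lfloor N_r(\mu)/r\rfloor$ in all cases. Now use \eqref{edeg}.
\end{proof}

The next lemma excludes cancellation among extremal terms. Its proof is the familiar commutator argument for the injectivity of a raising operator, as used for instance in \cite{Pr}.

\begin{lemma}\label{ltop}
Let $\phi:\Z\to\R$ and $k\geq1$. Suppose that $\phi(y)-\phi(y-k)$ has a maximum $\delta$, and let $Y$ be the set where it is attained. Let $b:Y\to\R_{\geq0}$ satisfy
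\begin{equation}\label{epos}
\sum_{y\in Y}b(y)\,(o_{y-k}(\lambda)-o_y(\lambda))>0
\end{equation}
for all $\lambda\in\supp(\mu)$ with $\phi(\lambda)=\phi[\mu]$. Then $\phi[\mu\cup(k)]=\phi[\mu]+\delta$.
\end{lemma}

\begin{proof}
There are finitely many $\lambda$, and $o_{y-k}(\lambda)=o_y(\lambda)$ for almost all $y$. So, after adding a small constant, we may assume that $b>0$ on $Y$.

Let $v$ be the sum of the terms of the Schur expansion of $P_\mu$ on which $\phi$ is maximal. We have to show that $\sum_{y\in Y}E_{y,y-k}v\neq0$. Choose $\psi:\Z\to\R$ with $\psi(y)-\psi(y-k)=\frac12\log b(y)$ for $y\in Y$. Conjugation by $s_\lambda\mapsto e^{\psi(\lambda)}s_\lambda$ turns our operator into $A=\sum_{y\in Y}\sqrt{b(y)}E_{y,y-k}$, and replaces $v$ by a vector $v'$ involving the same partitions. The commutator $[A^*,A]$ is diagonal, with the left side of \eqref{epos} as its eigenvalue on $s_\lambda$. Hence $\|Av'\|^2\geq\langle[A^*,A]v',v'\rangle>0$.
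\end{proof}

Two cases will be used repeatedly. If $b=1$ on $Y$, the left side of \eqref{epos} is
\begin{equation}\label{eper}
|Y\cap[0,k)|+c_{Y-k}(\lambda)-c_Y(\lambda).
\end{equation}
If $b$ is the indicator function of a set $Y'\subseteq Y\cap[0,k)$, it is
\begin{equation}\label{ewin}
|Y'|-\#\{\text{particles in }Y'\}-\#\{\text{holes in }Y'-k\}.
\end{equation}

\begin{lemma}\label{lsub}
Let $r\geq5$, and let $\nu$ be a partition with $|\nu|\geq r$ and no part divisible by $r$. Then $\nu$ has a subpartition $\nu'$ with $\kappa_r(\nu')\geq r$.
\end{lemma}

\begin{proof}
Take a minimal subpartition $\nu'$ of size at least $r$, and write $|\nu'|=r+j$. Then $j$ is smaller than every part of $\nu'$.

Assume first that $j>0$. Then $r\nmid j$, since either $\nu'$ has only one part or all its parts are smaller than $r$. The value of $\chi^{(r,1^j)}$ on $\nu'$ is, up to sign, the coefficient of $x^j$ in $\prod_i(1-x^{\nu'_i})/(1-x)$, which is 1. The particle $r-1$ and the hole $-j-1$ of $(r,1^j)$ lie on different runners. So its $r$-core has the particle $r-1$, and has size at least $r$.

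Assume now that $j=0$. Then $\nu'$ has at least two parts. It is enough to find a member of $\supp(\nu')$ of rank at least 2, as this is an $r$-core. By Lemma \ref{ldel}(i) we may do this for any subpartition of $\nu'$ instead. Suppose that $\nu'=\nu''\cup(k)$ with $k\geq3$. If all members of $\supp(\nu'')$ have rank 1, apply Lemma \ref{ltop} and \eqref{ewin} with $\phi=c_{[0,\infty)}$ and $Y'=Y=[0,k)$. Finally, if all parts of $\nu'$ are at most 2, then $(2,2)$, $(1^4)$ or $(2,1^3)$ is a subpartition. Here we use $\chi^{(2,2)}_{(2,2)}=\chi^{(2,2)}_{(1^4)}=2$ and $\chi^{(3,2)}_{(2,1^3)}=1$.
\end{proof}

\section{Proof of Theorem \ref{tmain} and Corollary \ref{cmain}}

Theorem \ref{tcore}, whose proof is completed in Section \ref{score}, allows us to make any one summand of \eqref{edeg} large. We need two more theorems to make the summands large simultaneously. We state them here and prove them in later sections.

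Fix $p$ and $\mu$, and put $\sigma_t=N_{p^t}(\mu)/p^t$ for $t\geq1$.

\begin{defi}[Long parts]
A part $k$ of $\mu$ is \emph{long at level $t$} if $p^t\nmid k$ and $k\geq10p^t\sqrt{\sigma_t+1}$. Let $J_t$ be the number of such parts.
\end{defi}

\begin{theor}\label{tlong}
We have $h_p(\mu)\geq\sum_{t\geq1}\binom{J_t+1}2$.
\end{theor}

This is proved in Section \ref{slong}. The second theorem prescribes one component of the $q$-quotient almost exactly, while keeping the $q$-core fixed.

\begin{theor}\label{tquot}
Let $q\geq2$, and let $\gamma$ be the $q$-core of a member of $\supp(\mu)$. Let $q\nu=(q\nu_1,q\nu_2,\ldots)$ be a subpartition of $\mu$, and let $\rho\in\supp(\nu)$. Then there is $\lambda\in\supp(\mu)$ with $\lambda_{(q)}=\gamma$ such that some component of the $q$-quotient of $\lambda$ is obtained from $\rho$ by at most $6\sqrt{N_q(\mu)}/q$ moves and steps.
\end{theor}

This is proved in Section \ref{squot}.

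\begin{proof}[Proof of Theorem \ref{tmain}]
The upper bound is Lemma \ref{lupper}. Put $h=h_p(\mu)$. We have to show that $D_p(\mu)\leq C(h+1)$. By Theorem \ref{tcore} and \eqref{edeg},
\begin{equation}\label{esingle}
\sigma_t\leq C_1(h+2)\qquad\text{for all }t\geq1.
\end{equation}
Let $C_0=12C_1+1$. Fix an integer $w$ with $2^w>16(C_0+2)$, and put $r=p^w$. Both $C_0$ and $w$ are absolute constants.

For $t\geq1$ let $g_t\geq0$ be the largest integer with the following property: every $p^t$-core occurring in $\supp(\mu)$ is the $p^t$-core of some $\lambda\in\supp(\mu)$ with $b_{t+w}(\lambda)\geq g_t$. The numbers $b_1(\lambda),\ldots,b_t(\lambda)$ depend only on $\lambda_{(p^t)}$. So we can use this property successively for all $t$ in a residue class modulo $w$, in increasing order. Summing \eqref{edeg} over the $w$ residue classes gives
\begin{equation}\label{echain}
\sum_tg_t\leq wh.
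\end{equation}

For given $t$ write $q=p^t$. Let $\nu$ consist of the numbers $k/q$, where $k$ runs over the parts of $\mu$ divisible by $q$ but not by $qr$. Thus $\mu^{[qr]}=\mu^{[q]}\cup q\nu$. We treat the large and the small values of $\sigma_t$ in turn.

\medskip\noindent\textbf{1)} \emph{We have $\sum_t(\sigma_t-C_0)_+\leq C(h+1)$.}

Apply Theorem \ref{tquot} with any $\gamma$ and with $|\rho_{(r)}|=\kappa_r(\nu)$. By Lemma \ref{llip} and \eqref{equot}, the resulting $\lambda$ satisfies
\[\sqrt{\kappa_r(\nu)/r}\leq\sqrt{b_{t+w}(\lambda)+1}+12\sqrt{\sigma_t/q}.\]
As $\gamma$ is arbitrary, $\kappa_r(\nu)/r\leq2g_t+2+288\sigma_t/q$. By Theorem \ref{tcore},
\begin{equation}\label{enew}
N_r(\nu)/r\leq C_1(2g_t+3+288\sigma_t/q).
\end{equation}
By \eqref{emin}, after removing at most $\sqrt{2\sigma_t}$ parts from $\mu^{[q]}$ the remaining ones have sum at most $q\sigma_t$. Therefore
\begin{equation}\label{eold}
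\text{the parts of $\mu^{[q]}$ not long at level $t$ have sum at most }16q(\sigma_t+1).
\end{equation}
Let $j$ attain the minimum in \eqref{emin} for $N_r(\nu)$. We bound $N_{qr}(\mu)$ by \eqref{emin}, setting aside the $j$ largest parts of $q\nu$ and the $J_t$ long parts. Since $\binom{j+J_t+1}2\leq2\binom{j+1}2+2\binom{J_t+1}2$, we obtain
\[\sigma_{t+w}\leq\frac{2N_r(\nu)}r+2\binom{J_t+1}2+\frac{16(\sigma_t+1)}r.\]
With \eqref{enew} and $r\geq32$, this gives
\[\sigma_{t+w}-C_0\leq\tfrac12(\sigma_t-C_0)+\Delta_t,\qquad\Delta_t=4C_1g_t+\frac{576C_1\sigma_t}{p^t}+2\binom{J_t+1}2.\]
By \eqref{esingle}, \eqref{echain} and Theorem \ref{tlong}, we have $\sum_t\Delta_t\leq C(h+1)$. Take positive parts and sum over $t$, using \eqref{esingle} for the first $w$ levels. Only finitely many $\sigma_t$ exceed $C_0$, so the claim follows.

\medskip\noindent\textbf{2)} \emph{At most $C(h+1)$ levels $t$ have $\sigma_t\geq1$.}

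Call $t$ \emph{tame} if $J_t=0$, $\sigma_t\leq C_0+1$ and $p^t>36(C_0+1)$. By Theorem \ref{tlong} and 1), at most $C(h+1)$ levels are not tame. By \eqref{echain}, it is enough to prove that
\begin{equation}\label{etame}
\text{if $t$ is tame and $\sigma_{t+w}\geq1$, then $g_t\geq1$.}
\end{equation}
For tame $t$ the number of moves and steps in Theorem \ref{tquot} is less than 1. So, by \eqref{equot}, for every $\gamma$ and every subpartition $\nu'$ of $\nu$ there is $\lambda\in\supp(\mu)$ with $q$-core $\gamma$ and $|\lambda_{(qr)}|\geq q\kappa_r(\nu')$. If $|\nu|\geq r$, we conclude by Lemma \ref{lsub}.

If $|\nu|<r$, take $\nu'=\nu$. By \eqref{eold} and the choice of $w$ we have $|\mu^{[q]}|<qr$. Hence
\[|\lambda_{(qr)}|\geq q|\nu|>|\mu^{[qr]}|-qr.\]
Both $|\lambda_{(qr)}|$ and $|\mu^{[qr]}|$ are congruent to $n$ modulo $qr$. So $|\lambda_{(qr)}|\geq|\mu^{[qr]}|\geq qr$, which proves \eqref{etame}.

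\medskip
Since $D_p(\mu)\leq\sum_t(\sigma_t-C_0)_++C_0\,\#\{t:\sigma_t\geq1\}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
Part (i) is immediate from Theorem \ref{tmain}. For (ii), suppose that $h=0$ in the proof above. Then $g_t=J_t=0$ and $\sigma_t\leq C_0$ for all $t$. So every $t$ with $2^t>36(C_0+1)$ is tame. By \eqref{etame} there is an absolute $t_0$ such that, for all $t\geq t_0$, the parts of $\mu$ divisible by $p^t$ have sum $d_tp^t$. Equivalently, $\mu$ is the union of a partition of $d_{t_0}p^{t_0}$ of $p$-adic type and a partition of $e_{t_0}$. Theorem 3.6 of \cite{Mo2} states that such a union is $p$-vanishing if and only if the partition of $e_{t_0}$ is $p$-vanishing. This gives both directions of (ii).
\end{proof}

\section{Proof of Theorem \ref{tlong}}\label{slong}

For a part $k$ of $\mu$, let $T(k)$ be the largest level at which it is long, with $T(k)=0$ if there is none. Let $\mu^t$ consist of the parts with $T(k)\leq t$. We will choose $p^i$-runners $R_i$ with $\Z=R_0\supset R_1\supset\ldots$. Let $y_i(\lambda)$ be the largest bead of $\lambda_{(p^i)}$ on $R_i$. Then $y_0=-1$, and $y_i(\lambda)-p^ic_{R_i}(\lambda)$ does not depend on $\lambda$.

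We show by induction on $t$ that $R_1,\ldots,R_t$ can be chosen so that the lexicographic maximum of $(y_1,\ldots,y_t)$ on $\supp(\mu^t)$ satisfies
\begin{equation}\label{elex}
y_i\geq p^i\,\#\{\text{parts }k:v_p(k)<i\leq T(k)\leq t\}-1\qquad(1\leq i\leq t).
\end{equation}
There is nothing to prove for $t=0$. Let $t\geq1$, and let $\lambda\in\supp(\mu^{t-1})$ attain the maximum for $t-1$. The $p^{t-1}$-core of $\lambda$ is obtained from $\lambda_{(p^t)}$ by sliding beads down the $p^{t-1}$-runners. So $\lambda_{(p^t)}$ has a bead on $R_{t-1}$ which is at least $y_{t-1}(\lambda)\geq-1$. Let $R_t$ be the $p^t$-runner of this bead. Then the lexicographic maximum of $(y_1,\ldots,y_t)$ on $\supp(\mu^{t-1})$ has $y_t\geq-1$.

Let $\phi=\sum_{i=1}^t\epsilon^ic_{R_i}$. Here $\epsilon>0$ is so small that $x\mapsto\sum\epsilon^ix_i$ orders integer vectors with $|x_i|\leq n+1$ lexicographically. Adjoin the parts $k$ with $T(k)=t$ one at a time. For such a part $v=v_p(k)<t$, and
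\[\phi(y)-\phi(y-k)\leq\sum_{v<i\leq t}\epsilon^i,\]
with equality exactly for $y\in R_t$. By \eqref{echarge} and Lemma \ref{lupper}, on the support of any subpartition of $\mu$ the expression \eqref{eper} for $Y=R_t$ is at least
\[\lfloor k/p^t\rfloor-2(1+\sqrt{18\sigma_t})>(9-2\sqrt{19})\sqrt{\sigma_t+1}>0.\]
By Lemma \ref{ltop}, adjoining $k$ adds $p^i$ to the coordinate $y_i$ of the lexicographic maximum for $v<i\leq t$, and fixes the other coordinates. This proves \eqref{elex}.

For large $t$ we obtain $\lambda\in\supp(\mu)$ with $y_i(\lambda)\geq J_ip^i-1$ at all levels with $J_i>0$. All positions on $R_i$ below $y_i(\lambda)$ are beads of $\lambda_{(p^i)}$, and a bead $y\geq0$ comes from a row of length at least $y+1$. Hence $|\lambda_{(p^i)}|\geq p^i(1+2+\ldots+J_i)$. The theorem follows from \eqref{edeg}. \qed

\section{Proof of Theorem \ref{tquot}}\label{squot}

Let $\Lambda'=\mathbb C[P_k:q\nmid k]$. This is the common kernel of the operators $P_{qi}^*$, $i\geq1$. For $k\geq1$ put
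\[T_{a,k}=\sum_{y\equiv a\bmod q}E_{y-k,y}.\]
Call an operator \emph{elementary} if it is $T_{a,k}$ with $q\nmid k$, or $T_{a,k}-T_{a',k}$ with $q\mid k$. Each term of an elementary operator makes one move, and altogether these moves involve at most two $q$-runners.

The commutation relations of the matrix units show that $T_{a,k}$ commutes with $P_{qi}^*$, and that
\[[T_{a,k},P_{qi}]=\sum_{y\equiv a}(E_{y-k,y-qi}-E_{y-k+qi,y}).\]
This is 0 for $k\neq qi$, and is the scalar $i$ for $k=qi$. So elementary operators commute with all $P_{qi}$ and preserve $\Lambda'$.

\begin{lemma}\label{lkill}
Let $0\neq f\in\Lambda'$ be homogeneous of degree $s$. Then some product of at most $2\sqrt s$ elementary operators maps $f$ to a non-zero constant.
\end{lemma}

\begin{proof}
Let $s\geq1$. Since $\sqrt{s-\sqrt s}\leq\sqrt s-\frac12$, it is enough by induction to find an elementary operator with $k\geq\sqrt s$ which does not annihilate $f$.

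For a primitive $q$-th root of unity $\zeta$, let $f_\zeta(z)$ be obtained from $f$ by the substitution $P_i\mapsto P_i+(\zeta^i-1)z^{-i}$. The vertex operator formula for the matrix units (Proposition 5.2 of \cite{KR}) states that, for $k\geq1$,
\begin{equation}\label{evertex}
(\zeta-1)\sum_y\zeta^yE_{y-k,y}f=[z^{-k}]\ \exp\left(\sum_{i\geq1}(1-\zeta^{-i})\frac{P_iz^i}i\right)f_\zeta(z).
\end{equation}
Here $[z^{-k}]$ denotes the coefficient of $z^{-k}$. The operator on the left is a linear combination of elementary operators, because $\sum_{a=0}^{q-1}\zeta^a=0$. If $k$ is the degree of $f_\zeta$ in $z^{-1}$, then the right side is the leading coefficient of $f_\zeta$, which is non-zero. So it suffices to show that $f_\zeta$ or $f_{\zeta^{-1}}$ has degree at least $\sqrt s$.

The substitution $P_i\mapsto(\zeta^i-1)P_i$ is an automorphism of $\Lambda'$. Let $g$ be the image of $f$. The images of $f_\zeta(z)$ and $f_{\zeta^{-1}}(z)$ are obtained from $g$ by $P_i\mapsto P_i+z^{-i}$ and by $P_i\mapsto P_i-(\zeta z)^{-i}$, respectively. Under the first substitution $s_\lambda$ has leading term $z^{-\lambda_1}s_{(\lambda_2,\lambda_3,\ldots)}$, by the branching rule. So the degree of $f_\zeta$ is the greatest length of a row of a partition occurring in $g$. Dually, the degree of $f_{\zeta^{-1}}$ is the greatest length of a column. One of these is at least $\sqrt s$.
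\end{proof}

\begin{proof}[Proof of Theorem \ref{tquot}]
Write $\mu=\mu^{[q]}\cup q\tilde\nu$, so that $\nu$ is a subpartition of $\tilde\nu$. Let $u$ be the projection of $P_{\mu^{[q]}}$ onto the span of the $s_\lambda$ with $q$-core $\gamma$. This projection commutes with all $P_{qi}$ and $P_{qi}^*$. So $u\in\Lambda'$, and the projection of $P_\mu$ is $uP_{q\tilde\nu}$. In particular $u\neq0$.

Write $N_q(\mu)=q\binom{j+1}2+s$ as in \eqref{emin}. Since $\langle u,P_{\mu^{[q]}}\rangle=\|u\|^2\neq0$, the element $P_{k_1}^*\cdots P_{k_j}^*u$ of $\Lambda'$ is non-zero. It has degree $s$, and each $P_{k_i}^*$ is a sum of elementary operators. By Lemma \ref{lkill}, some product $T$ of at most $j+2\sqrt s\leq3\sqrt{N_q(\mu)}$ elementary operators maps $u$ to a non-zero constant. Hence $T(uP_{q\tilde\nu})$ is a non-zero multiple of $P_{q\tilde\nu}$. By averaging, some runner $a+q\Z$ is involved in at most $6\sqrt{N_q(\mu)}/q$ factors of $T$.

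Suppose that $\alpha\vdash q|\tilde\nu|$ has empty $q$-core. By the Murnaghan--Nakayama formula for quotients (see Lemma 3.5 of \cite{Mo2}), $\chi^\alpha_{q\tilde\nu}$ is, up to sign, the coefficient of $\prod_is_{\alpha^i}(X_i)$ in $P_{\tilde\nu}(X_0\cup\ldots\cup X_{q-1})$, where the $X_i$ are disjoint infinite sets of variables. Let $X'=\bigcup_{i\neq a}X_i$. Expand $P_{\tilde\nu}(X_a\cup X')$ in Schur functions of $X_a$ and power sums of $X'$. The coefficient of $s_\rho(X_a)P_{\tilde\nu\setminus\nu}(X')$ is a positive multiple of $\chi^\rho_\nu\neq0$. So there is $\alpha\in\supp(q\tilde\nu)$ with $\alpha^a=\rho$.

It follows that $s_\alpha$ occurs in $Ts_\lambda$ for some $s_\lambda$ occurring in $uP_{q\tilde\nu}$. Then $\lambda\in\supp(\mu)$ and $\lambda_{(q)}=\gamma$. A factor of $T$ changes the $a$-th component of the quotient only if it involves $a+q\Z$, and then by at most one move or one step. So $\lambda$ is as required.
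\end{proof}

\section{A theorem on small parts}

The following theorem is needed for Theorem \ref{tcore}.

\begin{theor}\label{tsmall}
Let $r\geq2$ and $M\geq1$. Suppose that all parts of $\mu\vdash n$ are at most $M$, and that none is divisible by $r$. If $\lambda_{(r)}$ has rank at most $d$ for all $\lambda\in\supp(\mu)$, then $\sqrt n\leq C(d+M)$.
\end{theor}

We first prove a version which depends on $r$. The idea is that the hypothesis yields a trigonometric polynomial of degree at most $d$ which is exponentially small on an interval, compared with its value at 0. The determinantal setting is that of Gessel \cite{Ge} and of Okounkov's Schur measures \cite{Ok}.

\begin{lemma}\label{lanalytic}
Under the hypotheses of Theorem \ref{tsmall}, $\sqrt n\leq C(d+M+r)$.
\end{lemma}

\begin{proof}
We may assume that $M\leq\sqrt n$ and that $d$ is an integer. Let $m_k$ be the multiplicity of $k$ in $\mu$, and let $\ell=\sum m_k$. Let $\mathbb T$ be the torus of complex sequences $\tau$ with $|\tau_k|^2=km_k$ for all $k$, with its uniform probability measure. Write $f(\tau)$ for the value of $f\in\Lambda$ under $P_k\mapsto\tau_k$. The Cauchy identity gives $\sum_\lambda|s_\lambda(\tau)|^2=e^\ell$, where $\lambda$ runs over partitions of all sizes.

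On the unit circle, also with its uniform probability measure, define
\[H_\tau(z)=\exp\sum_k\tau_kz^k/k,\qquad U_\tau=H_\tau/\overline{H_\tau}.\]
For a smooth function $w$ on the circle put
\[\En(w)=\sum_{j\in\Z}|j|\,|\hat w(j)|^2=\iint\frac{|w(z)-w(z')|^2}{|z-z'|^2}.\]
The integral shows that $\En(w/w')\leq2\En(w)+2\En(w')$ if $|w|=|w'|=1$. Below $\zeta$ runs over the $r$-th roots of unity, and $W_\zeta(z)=U_\tau(\zeta z)/U_\tau(z)$.

\medskip\noindent\textbf{1)} \emph{There are $\tau\in\mathbb T$ and a union $S$ of $r$-runners such that, writing $c_S(y)=\sum_\zeta\alpha_\zeta\zeta^y$,}
\begin{equation}\label{eenergy}
\sum_{\zeta\neq1}|\alpha_\zeta|^2\En(W_\zeta)\geq c\sqrt n.
\end{equation}

Take $\tau$ at random. For fixed $z$ and $x$, the argument of $W_\zeta(e^{ix}z)/W_\zeta(z)$ is $\sum_ka_k\sin\omega_k$, where the $\omega_k$ are independent uniform angles and
\[a_k=2\sqrt{m_k/k}\;|\zeta^k-1|\,|e^{ikx}-1|.\]
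Let $|x|\leq1/(4\sqrt n)$. Then $|kx|\leq\frac14$ for all parts $k$, and so
\[x^2\sum_kkm_k|\zeta^k-1|^2\leq\sum_ka_k^2\leq1.\]
For $0\leq a\leq1$ we have $0\leq\E\,e^{ia\sin\omega}\leq1-a^2/6$. Therefore
\[\E\,|W_\zeta(e^{ix}z)-W_\zeta(z)|^2\geq c\sum_ka_k^2.\]
Integrating over $z$ and these $x$ gives
\[\E\,\En(W_\zeta)\geq cn^{-1/2}\sum_kkm_k|\zeta^k-1|^2.\]
Since no part is divisible by $r$, the average of the last sum over $\zeta$ is $2n$. Now put each runner into $S$ independently with probability $\frac12$. Then $\E|\alpha_\zeta|^2=1/(4r)$ for $\zeta\neq1$, so \eqref{eenergy} holds on average. We fix $\tau$ and $S$ for which it holds.

\medskip\noindent\textbf{2)} \emph{For all $\tau'\in\mathbb T$ and $\theta\in[\pi/3,\pi/2]$, the sum}
\[Z(\tau',\theta)=\sum_\lambda s_\lambda(\tau)\overline{s_\lambda(\tau')}e^{i\theta c_S(\lambda)}\]
\emph{satisfies $|Z(\tau',\theta)|\leq\exp(\ell+r-c\sqrt n)$.}

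We work in $L^2$ of the circle. Let $G$ be the unitary operator $z^y\mapsto e^{i\theta c_S(y)}z^y$. Let $\Pi_x$ be the orthogonal projection onto the closed span of the $z^y$ with $y<x$. Let $Q_N$ be the orthogonal projection onto the span of $H_\tau z^{-1},\ldots,H_\tau z^{-N}$, and define $Q'_N$ in the same way from $\tau'$. By the Jacobi--Trudi identity,
\[H_\tau z^{-1}\wedge\ldots\wedge H_\tau z^{-N}=\sum_{\lambda_{N+1}=0}s_\lambda(\tau)\,z^{\lambda_1-1}\wedge\ldots\wedge z^{\lambda_N-N}.\]
So, up to a factor of modulus 1, the part of $Z$ with $\lambda_{N+1}=0$ is the inner product of two decomposable vectors of norm at most $e^{\ell/2}$. They represent the images of $GQ_NG^{-1}$ and $Q'_N$. If $\vartheta_1,\ldots,\vartheta_N$ are the principal angles between these two spaces, this inner product has modulus at most
\[e^\ell\prod_j\cos\vartheta_j\leq\exp\Big(\ell-\tfrac12\sum_j\sin^2\vartheta_j\Big)=\exp\Big(\ell-\tfrac14\|GQ_NG^{-1}-Q'_N\|_{\mathrm{HS}}^2\Big).\]
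Multiplication by $\overline{H_\tau}$ maps the image of $\Pi_0$ onto itself. Hence $Q_N$ converges strongly to $U_\tau\Pi_0U_\tau^{-1}$, and similarly for $Q'_N$. Put $V=U_{\tau'}^{-1}GU_\tau$ and $\Gamma_x=\|[V,\Pi_x]\|_{\mathrm{HS}}^2$. Fatou's lemma, applied to the Hilbert--Schmidt norms, gives
\begin{equation}\label{eZ}
|Z(\tau',\theta)|\leq\exp(\ell-\Gamma_0/4).
\end{equation}

The number $\Gamma_x$ is the sum of $|V_{y',y}|^2$ over the pairs for which exactly one of $y,y'$ is less than $x$. As $V$ is unitary, $|\Gamma_{x+1}-\Gamma_x|\leq2$. Write $e^{i\theta c_S(y)}=\sum_\zeta\beta_\zeta\zeta^y$ and $w_\zeta(z)=U_\tau(\zeta z)/U_{\tau'}(z)$. Then $V_{y+j,y}=\sum_\zeta\beta_\zeta\zeta^y\hat w_\zeta(j)$, which has period $r$ in $y$. So Parseval's identity gives
\[\Gamma_0+r\geq\frac1r\sum_{x=0}^{r-1}\Gamma_x=\frac1r\sum_{y=0}^{r-1}\sum_j|j|\,|V_{y+j,y}|^2=\sum_\zeta|\beta_\zeta|^2\En(w_\zeta).\]
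We have $\sum|\beta_\zeta|^2=1$. For $\zeta\neq1$ we have $|\beta_\zeta|=|e^{i\theta}-1||\alpha_\zeta|\geq|\alpha_\zeta|$. Also $|\beta_1|^2\geq\frac12$, as $\beta_1$ is a convex combination of 1 and $e^{i\theta}$. Since $W_\zeta=w_\zeta/w_1$, it follows that
\[\sum_{\zeta\neq1}|\alpha_\zeta|^2\En(W_\zeta)\leq2\sum_\zeta|\beta_\zeta|^2\En(w_\zeta)+2\En(w_1)\leq6(\Gamma_0+r).\]
With \eqref{eenergy} and \eqref{eZ}, this proves 2).

\medskip\noindent\textbf{3)} We now consider
\[F(\theta)=\sum_{\lambda\vdash n}\chi^\lambda_\mu s_\lambda(\tau)e^{i\theta c_S(\lambda)}.\]
By hypothesis this is a trigonometric polynomial of degree at most $d$. Also $F(0)=P_\mu(\tau)$, so $|F(0)|^2=\prod_k(km_k)^{m_k}$. Here and below $k$ runs over the distinct parts of $\mu$. The coefficient of $P_\mu$ in $s_\lambda$ is $\chi^\lambda_\mu/\prod_kk^{m_k}m_k!$, and distinct monomials are orthogonal on $\mathbb T$. Thus
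\[F(\theta)=\prod_k\frac{m_k!}{m_k^{m_k}}\int_{\mathbb T}P_\mu(\tau')Z(\tau',\theta)\,d\tau'.\]
By 2) and the inequality $m!\leq e\sqrt m\,(m/e)^m$, for $\theta\in[\pi/3,\pi/2]$ we have
\[|F(\theta)|\leq|F(0)|\,e^{r-c\sqrt n}\prod_ke\sqrt{m_k}.\]
On the other hand, Lagrange interpolation at $2d+1$ equally spaced points of this interval shows that $|F(0)|\leq e^{Cd}\max_{[\pi/3,\pi/2]}|F|$. Hence
\begin{equation}\label{eloss}
c\sqrt n\leq Cd+r+M+\sum_k\log\sqrt{m_k}.
\end{equation}
For $0<\epsilon<1$ we have
\[\log\sqrt{m_k}\leq\epsilon\sqrt{km_k/M}+\log(1/\epsilon)+\tfrac12\log(M/k).\]
By the Cauchy--Schwarz inequality and $\sum_{k\leq M}\log(M/k)\leq M$, the sum in \eqref{eloss} is at most $\epsilon\sqrt n+M(1+\log(1/\epsilon))$. Taking $\epsilon$ to be a small absolute constant proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsmall}]
Suppose that $\sqrt n>L(d+M)$, where $L$ is a large absolute constant. By Lemma \ref{lanalytic}, the integer $u=\min(r,\lceil10\sqrt n\rceil)$ satisfies $c\sqrt n\leq u\leq11\sqrt n$, with $c$ independent of $L$. So we may assume that $n$ is large, that $M\leq u/8$ and that $2M\sqrt n\leq u^2/32$.

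Let $I$ be the set of integers $y$ with $-\lfloor u/2\rfloor\leq y<\lceil u/2\rceil$. Call the translates of $I$ by multiples of $u$ \emph{cells}. Let $\phi$ have period $u$, with $\phi(y)=y+\frac12$ on $I$. Then $|\phi(y)|\leq\min(|y+\frac12|,u/2)$ for all $y$.

Let $k\leq M$. The maximum of $\phi(y)-\phi(y-k)$ is $k$, and it is attained when $y$ and $y-k$ lie in the same cell. Split each cell into maximal progressions $y_0,y_0+k,\ldots,y_0+mk$, and put $b(y_0+ik)=i(m+1-i)$. This function vanishes outside the set $Y$ of Lemma \ref{ltop}. With $\beta(y)=b(y+k)-b(y)$, the left side of \eqref{epos} is
\[\sum_{0\leq y<k}b(y)+\beta(\lambda).\]
For $0\leq y<k$, both $ki$ and $k(m+1-i)$ are at least $u/4$, so $b(y)\geq u^2/(16k^2)$. Moreover $\beta(y_0+ik)=m-2i$, which gives $|k\beta(y)+2\phi(y)|\leq k$ for all $y$. So for $|\lambda|\leq n$ the left side of \eqref{epos}, multiplied by $k$, is at least
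\[u^2/16-2\phi(\lambda)-2k\sqrt n\geq u^2/32-2\phi(\lambda).\]

Now build up $\mu$ one part at a time. If $\phi[\,\cdot\,]<u^2/64$, then adjoining $k$ raises it by $k$, by Lemma \ref{ltop}. In any case adjoining $k$ lowers it by at most $u$, by Lemma \ref{ldel}(i). By induction there is $\lambda\in\supp(\mu)$ with
\[\phi(\lambda)\geq\min(n,\,u^2/64-u).\]
If $u=r$, then $\phi(\lambda)=\phi(\lambda_{(r)})\leq ud$. If $u<r$, then $u\geq10\sqrt n$ and the minimum is $n=|\lambda|$. This forces $|y+\frac12|\leq u/2$ for all particles and holes of $\lambda$. Then all hook lengths of $\lambda$ are at most $u$, so $\lambda$ is an $r$-core, and again $\phi(\lambda)\leq ud$. In both cases $d\geq\min(n/u,\,u/64-1)\geq c\sqrt n$. For large $L$ this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{tcore}}\label{score}

We first bound the number of large parts, and then treat the parts of intermediate size.

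\begin{lemma}\label{llarge}
Suppose that no part of $\mu$ is divisible by $r$, and let $K=\kappa_r(\mu)+r$.
\begin{enumerate}
\item[(i)] At most $C\sqrt{K/r}$ parts of $\mu$ exceed $C\sqrt{Kr}$.
\item[(ii)] At most $C\sqrt K$ parts of $\mu$ exceed $C\sqrt K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a union of $r$-runners, and let $Y_k=\{y\in S:y-k\notin S\}$. Let $B\geq1$ be an integer which bounds $|c_S|$, $|c_{Y_k}|$ and $|c_{Y_k-k}|$ on $\supp(\mu)$, for all parts $k$. We claim that at most $B+1$ parts satisfy
\begin{equation}\label{ewide}
|Y_k\cap[0,k)|>8B.
\end{equation}
Otherwise delete $B+2$ such parts, and adjoin them again one at a time. By Lemma \ref{ldel}(i), the three quantities above are at most $2B+2\leq4B$ on all intermediate supports. So \eqref{eper} is positive, and each part raises $c_S[\,\cdot\,]$ by 1. At the start $c_S[\,\cdot\,]\geq-1$, as the trivial character has no zeros. So $c_S[\mu]\geq B+1$, a contradiction.

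For (i) take $S=r\Z$, so that $Y_k=S$. By \eqref{echarge} we can take $B\leq C\sqrt{K/r}$, and \eqref{ewide} holds for $k>8Br$.

For (ii) take $B=\lceil\sqrt K\rceil$, which is valid for every $S$. Put each runner into $S$ independently with probability $\frac12$. Then $|Y_k\cap[0,k)|$ is at most $k$ and has mean $k/4$. So it is at least $k/8$ with probability at least $\frac18$. Hence, for some $S$, at least one eighth of the parts $k>64B$ satisfy \eqref{ewide}.
\end{proof}

\begin{lemma}\label{lmedium}
There is an absolute constant $A$ with the following property. Suppose that no part of $\mu\vdash n$ is divisible by $r$, and that the parts in $[A\sqrt n,\sqrt{rn}]$ have sum at least $n/2$. Then $\kappa_r(\mu)\geq cn$.
\end{lemma}

\begin{proof}
Let $n\geq1$, $L=6400$ and $\epsilon=1/160$. The constant $A$ will be large in terms of $L$. Note that $r\geq A^2$. A part $k$ in the given interval has \emph{scale} $s$ if $2^s\leq k<2^{s+1}$. Let $j_s$ be the number of parts of scale $s$. Below, scales range only over the values with $j_s\geq1$. Then $n/4\leq\sum j_s2^s\leq n$.

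Put $\pi_s=L(j_s2^{-s}+1/r)$. Since $A\sqrt n/2<2^s\leq\sqrt{rn}$, for large $A$ we have
\begin{equation}\label{epi}
\begin{gathered}
\sum_s\pi_s\leq L\left(\frac4{A^2}+\frac{\log_2r}r\right)\leq\frac1{1600},\\
\sum_s2^s\pi_s\leq\frac{3L\sqrt n}A,\qquad\sum_s4^s\pi_s\leq4Ln.
\end{gathered}
\end{equation}
Mark each $r$-runner at scale $s$ with probability $\pi_s$, all choices being independent. Let $S_s$ be the union of the runners marked at scale $s$ and at no smaller scale. For a part $k$ of scale $s$ put
\[Y'_k=\{y\in S_s:\ 2^{s-2}\leq y<3\cdot2^{s-2},\ \ y-k\notin S_{s'}\text{ for all }s'\leq s\}.\]
Call $k$ \emph{good} if $|Y'_k|\geq Lj_s/8$, and \emph{bad} otherwise.

\medskip\noindent\textbf{1)} \emph{Each such part is bad with probability at most $1/100$.}

The interval in the definition of $Y'_k$ has a subinterval of length at least $2^{s-2}$ which meets exactly $m=\min(r,2^{s-1})$ runners, all equally often. Let $X$ be the number of these runners which are marked at scale $s$. It is binomial with mean $\pi_sm\geq L/2$. Let $X'$ count those runners $R$ among these $X$ for which $R$ is marked at a smaller scale, or $R-k$ is marked at a scale at most $s$. As $R-k\neq R$, we have $\E X'\leq\pi_sm/800$.

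By the inequalities of Chebyshev and Markov, each of the events $X<\frac34\pi_sm$ and $X'>\frac14\pi_sm$ has probability at most $1/200$. If neither occurs, then
\[|Y'_k|\geq(X-X')2^{s-2}/m\geq Lj_s/8.\]

\medskip\noindent\textbf{2)} \emph{The function $\psi=\sum_s2^sc_{S_s}$ satisfies $\E\,\psi[\mu]\geq n/10$.}

Let $\eta_s(y)$ be 1 for $y\geq2^{s-2}$, $-1$ for $y<-2^{s-2}$, and 0 otherwise. Then $\eta_s(\lambda)$ counts the particles and holes with $|y+\frac12|>2^{s-2}$. In particular $\eta_s(\lambda)\geq0$ and
\begin{equation}\label{eeta}
\sum_s2^s\eta_s(\lambda)\leq8|\lambda|.
\end{equation}
Start with the parts of $\mu$ outside $[A\sqrt n,\sqrt{rn}]$, and adjoin the others in order of increasing scale. Fix $s$, and let $\mu^-$ and $\mu^+$ be the partitions just before and just after scale $s$ is adjoined. Put
\begin{align*}
\phi^-&=\sum_{s'<s}2^{s'}(c_{S_{s'}}+2\epsilon\eta_{s'}),\\
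\phi&=\phi^-+2^s(c_{S_s}+\epsilon\eta_s),\\
\phi^+&=\phi+\epsilon2^s\eta_s.
\end{align*}
Thus $\phi^+$ is the function $\phi^-$ of the next scale.

Choose $\lambda\in\supp(\mu^-)$ maximising $\phi^-$, depending only on the marks at smaller scales. Given those marks, the mean of $c_{S_s}(\lambda)$ is at least $-\pi_s\sqrt n$. Hence
\begin{equation}\label{ebase}
\E\,\phi[\mu^-]\geq\E\,\phi^-[\mu^-]-2^s\pi_s\sqrt n.
\end{equation}
Let $j'_s$ be the number of bad parts of scale $s$. We claim that
\begin{equation}\label{egain}
\phi^+[\mu^+]\geq\phi[\mu^-]+2^s(j_s-3j'_s).
\end{equation}
The sets $S_{s'}$ are disjoint. So the values of $\phi$, and those of $\phi^+$, lie in an interval of length $2^{s+1}$. By Lemma \ref{ldel}(i), adjoining any part lowers $\phi[\,\cdot\,]$ and $\phi^+[\,\cdot\,]$ by at most $2^{s+1}$.

Let $k$ be good. The function $\phi$ attains its maximum on $Y'_k$ and its minimum on $Y'_k-k$, and these differ by at least $2^s$. By Lemma \ref{ltop} and \eqref{ewin} there are two possibilities. Either adjoining $k$ raises $\phi[\,\cdot\,]$ by at least $2^s$, or some $\lambda$ maximising $\phi$ on the current support has $\eta_s(\lambda)\geq Lj_s/8$.

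If the first possibility holds for all good parts, then \eqref{egain} follows from $\phi^+[\mu^+]\geq\phi[\mu^+]$. Suppose that the second holds after $i$ parts of scale $s$ have been adjoined. Then
\[\phi^+(\lambda)\geq\phi[\mu^-]-i2^{s+1}+\epsilon2^sLj_s/8.\]
After adjoining the remaining $j_s-i$ parts we get
\[\phi^+[\mu^+]\geq\phi[\mu^-]+2^sj_s(\epsilon L/8-2).\]
As $\epsilon L/8=5$, this proves \eqref{egain}.

Now sum \eqref{ebase} and the mean of \eqref{egain} over all scales. By 1), \eqref{epi} and \eqref{eeta},
\[\E\,\psi[\mu]\geq\frac{97}{100}\cdot\frac n4-\frac{3Ln}A-16\epsilon n\geq\frac n{10}\]
for large $A$.

\medskip\noindent\textbf{3)} The function $\psi$ is non-negative and has period $r$. So $\psi(\lambda)$ is at most the sum of $\psi$ over the particles of $\lambda_{(r)}$. For $\theta>0$ this gives
\[\theta\psi(\lambda)\leq|\lambda_{(r)}|+\sum_{y\geq0}\left(\theta\psi(y)-y-\tfrac12\right)_+.\]
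For $x\geq0$ we have $\sum_{y\geq0}(x-y-\frac12)_+\leq x^2/2$. So the sum on the right has mean at most $\frac12\theta^2\sum_s4^s\pi_s\leq2L\theta^2n$. By 2),
\[\kappa_r(\mu)\geq\theta n/10-2L\theta^2n.\]
The choice $\theta=1/(40L)$ gives $\kappa_r(\mu)\geq n/(800L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcore}]
The first inequality is in Lemma \ref{lupper}. For the second we may assume that $\mu=\mu^{[r]}$, by Lemma \ref{ldel}(ii). Put $K=\kappa_r(\mu)+r$.

By Lemma \ref{llarge}(i), we can delete $j\leq C\sqrt{K/r}$ parts to obtain a partition $\mu'\vdash n'$ whose parts are at most $C\sqrt{Kr}$. By Lemmas \ref{llip} and \ref{ldel}(i), $\kappa_r(\mu')\leq CK$. By \eqref{emin}, $N_r(\mu)\leq r\binom{j+1}2+n'$. So it remains to show that $n'\leq CK$.

By Lemma \ref{llarge}(ii), we can delete at most $C\sqrt K$ parts from $\mu'$ to obtain a partition $\mu''$ whose parts are at most $C\sqrt K$. By Lemmas \ref{llip} and \ref{ldel}(i), the $r$-cores occurring in $\supp(\mu'')$ have rank at most $C\sqrt K$. Theorem \ref{tsmall} gives $|\mu''|\leq CK$. Hence the parts of $\mu'$ smaller than $A\sqrt{n'}$ have sum at most $CK+CA\sqrt{Kn'}$.

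If $n'/K$ exceeds a sufficiently large absolute constant, then this sum is at most $n'/2$, and all parts of $\mu'$ are at most $\sqrt{rn'}$. Lemma \ref{lmedium} then gives $n'\leq C\kappa_r(\mu')\leq CK$. So $n'\leq CK$ in every case.
\end{proof}

\end{document}
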